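# Word-mappings of level 3 are not compositions of HDT0L systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sénizergues stated that the word-mappings computed by deterministic pushdown automata of level 3 are the compositions of two HDT0L mappings, and announced the analogous statement for every level. We show that this fails at every level from 3 on and over all nonempty alphabets, hence already for integer sequences. With two output letters, there is a mapping of level 3 that is not a composition of any number of HDT0L mappings. We then prove a corrected characterisation of level 3. It has two applications:

- the description of level 3 by polynomial recurrences, and the decidability of equality for series of rational numbers, remain true;
- the two-factor decomposition holds for numbers once subtraction is allowed.

**Keywords:** iterated pushdown automata; HDT0L systems; factor complexity; polynomial recurrences.

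## 1 Introduction

Pushdown automata of level $k$ go back to Greibach and Maslov [Mas74]. They were used in [FS06] to define integer sequences of level $k$, and in [Sén07, FMS14] to define a class $\mathbb S_k(A^*,B^*)$ of mappings from words to words.

Let $\mathbb H_k(A^*,B^*)$ be the class of compositions of $k$ HDT0L mappings, with arbitrary finite intermediate alphabets. It is proved in [FMS14] that $\mathbb S_2=\mathbb H_1$. The main theorem of [Sén23] asserts that the mappings of level 3 are the compositions of a DT0L mapping and an HDT0L mapping, so that $\mathbb S_3=\mathbb H_2$. The general version, $\mathbb S_{k+1}=\mathbb H_k$, was announced in [Sén07, Theorem 6].

Our main result decides this statement for all levels and all alphabets.

**Theorem 1.** *Let $A,B$ be nonempty finite alphabets and let $k\ge1$.*

1. *The inclusion $\mathbb S_{k+1}(A^*,B^*)\subseteq\mathbb H_k(A^*,B^*)$ holds if and only if $k=1$.*
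2. *If $|B|\ge2$, some mapping of $\mathbb S_3(A^*,B^*)$ belongs to none of the classes $\mathbb H_j$, $j\geq 1$.*

Point 2 comes from a bound that holds for any number of factors.

**Theorem 2.** *Let $f\in\mathbb H_k(A^*,B^*)$. There is a constant $K$ such that, for all $w\in A^*$ and $\ell\ge2$, the word $f(w)$ has at most $(|w|+\ell)^K$ factors of length at most $\ell$. If $|A|=1$, all the words $f(w)$ together have at most $\ell^K$ such factors.*

Level 3 can nevertheless be described by recurrences, provided that concatenation and substitution may both be used (see §2.4).

**Theorem 3.** *For $f:A^*\to B^*$ the following properties are effectively equivalent:*

1. *$f\in\mathbb S_3(A^*,B^*)$;*
2. *$f$ is defined by a system of substitutive recurrences.*

Theorem 3 is close to results of Engelfriet and Vogler [EV86]; see §7.1. We need it to recover the applications of [Sén23], whose proofs there use the false implication.

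The main difficulty is point 1 of Theorem 1 when $|B|=1$, since counting factors then gives no information. Section 4 develops a different invariant for that case.

## 2 Preliminaries

Logarithms are in base 2. Compositions are written in the usual functional order.

### 2.1 Pushdown automata of level $k$

We use the model of [Sén23]. The only pushdown of level $0$ is $\varepsilon$. A pushdown of level $k+1$ is a finite sequence of *atoms* $\gamma[\omega]$, where $\gamma$ is a letter and $\omega$ is a pushdown of level $k$. Nesting depths are numbered $1,\dots,k$ from the outside, and use disjoint alphabets $\Gamma_1,\dots,\Gamma_k$.

The operation $\mathrm{pop}_j$ removes the first atom of the leftmost pushdown at depth $j$. The operation $\mathrm{push}_j(\gamma_1\cdots\gamma_m)$, with $m\geq1$, replaces that atom $\gamma[\omega]$ by $\gamma_1[\omega]\cdots\gamma_m[\omega]$. Both have no effect if there is no such atom.

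Automata are strongly deterministic: the state and the leftmost letters at each depth determine at most one move. A move changes the state, performs one operation and prints at most one letter. (In [Sén23] this letter is said to be read.) We have $f\in\mathbb S_k(A^*,B^*)$ if $A\subseteq\Gamma_k$ and some automaton, started in state $q_0$ on $\gamma_1[\cdots\gamma_{k-1}[w]\cdots]$, prints $f(w)$ and empties its pushdown in state $q_0$, for every $w\in A^*$.

### 2.2 HDT0L mappings and rational series

An *HDT0L mapping* is given by a finite alphabet $C$, a letter $c_0\in C$, endomorphisms $\sigma_a$ of $C^*$ for $a\in A$, and a homomorphism $h:C^*\to B^*$. Put
$$g_c(a_1\cdots a_n)=h\,\sigma_{a_n}\cdots\sigma_{a_1}(c).$$
The mapping is $g=g_{c_0}$. It is *DT0L* if $h$ is the identity. Note that $\log(|g(w)|+2)=O(|w|+1)$.

In the *derivation tree* of $g_c(w)$, a node of depth $t$ labelled $c'$ has *type* $(t,c')$. Its *yield* is $g_{c'}(a_{t+1}\cdots a_n)$.

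We identify words over one letter with integers. The HDT0L mappings into $\mathbb N$ are then the $\mathbb N$-rational series $r(x)=\lambda M(x)\mu$, where $M$ is a homomorphism into square matrices over $\mathbb N$. These series are closed under sum, Cauchy product, restriction to a regular language, and image by a letter-to-letter homomorphism [BR11].

### 2.3 Regular properties

A word $x=a_1\cdots a_n$ is given an end marker at position $n+1$. A property of $x$ and of a fixed number of its positions is *regular* if the corresponding marked words form a regular language. Equivalently, it is definable in monadic second-order logic.

A *transduction with $j$ parameters* is a mapping
$$\tau(x;s_1,\dots,s_j)=o_1\cdots o_{n+1},$$
where the words $o_t$ range over a fixed finite set and each condition $o_t=o$ is a regular property of $(x,t,s_1,\dots,s_j)$. Equivalently, $o_t$ is computed by a bimachine: it depends on the marked letter at $t$, the state of a left-to-right automaton before $t$, and the state of a right-to-left automaton after $t$.

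A *regular system* is a mapping $g(x)=\sigma_{n+1}\cdots\sigma_1(c_0)$, where each homomorphism $\sigma_t$ is chosen from a fixed finite set by a regular property of $(x,t)$. HDT0L mappings are regular systems.

If $g$ is a regular system and $\tau$ is a transduction without parameters, then $\tau\circ g$ is a regular system. Indeed, let $\pi$ be a homomorphism onto a finite monoid that determines both automata of $\tau$. The image under $\pi$ of the yield of a type $(t,c)$ is a regular property of $(x,t)$. We can therefore decorate each node with the images of its left and right contexts, and let the last homomorphism print the outputs of $\tau$.

### 2.4 Substitutive recurrences

Fix variables $X=\{x_1,\dots,x_m\}$ and finitely many mappings $F_i:A^*\to(B\cup X)^*$. *Terms* are generated by
$$t::=\varepsilon\mid b\mid x_j\mid t\cdot t\mid F_i(t_1,\dots,t_m)\qquad(b\in B).$$
The value $t[w]\in(B\cup X)^*$ is defined inductively. The value of $F_i(t_1,\dots,t_m)$ is obtained from $F_i(w)$ by simultaneously replacing each $x_j$ by $t_j[w]$.

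A *system of substitutive recurrences* consists of the words $F_i(\varepsilon)$, of relations
$$F_i(aw)=t_{i,a}[w]\qquad(a\in A,\ w\in A^*),$$
and of a term $t_0$ without variables. It defines the mapping $w\mapsto t_0[w]$.

## 3 Word-mappings of level 3

### 3.1 Proof of Theorem 3

**(2) ⇒ (1).** The letters of $\Gamma_1$ are the subterms of $t_0$, of the $t_{i,a}$ and of the words $F_i(\varepsilon)$. The letters of $\Gamma_2$ are the argument tuples $\vec t$ occurring in these terms, and a bottom letter $\gamma_2$. Start from $t_0[\gamma_2[w]]$. On a leftmost atom $t[U]$, whose first inner atom contains the word $v$, the automaton proceeds as follows.

- If $t\in B\cup\{\varepsilon\}$, it prints $t$ and applies $\mathrm{pop}_1$.
- If $t=t't''$, it produces $t'[U]\,t''[U]$.
- If $t=x_j$ and $U=\vec t\,[v]\,U'$, it produces $t_j[U']$. On the bottom letter it treats $x_j$ as $\varepsilon$.
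- If $t=F_i(\vec t\,)$ and $v=av'$, it produces $t_{i,a}[\,\vec t\,[v']\,U\,]$. If $v=\varepsilon$, it produces $F_i(\varepsilon)[\,\vec t\,[\varepsilon]\,U\,]$.

Each item takes a bounded number of moves. Suppose that each atom $x_j[U]$ is eventually removed after printing a word $y_j$. Then $t[U]$ is removed after printing the value of $t$ at $v$, with each $x_j$ replaced by $y_j$. This follows by induction on $|v|$ and then on $t$. Hence the automaton computes $w\mapsto t_0[w]$.

**(1) ⇒ (2).** Let the automaton have state set $Q$. Take $X=Q\times\Gamma_1$, and let $\Omega$ stand for an unknown lower part of a pushdown at depth 2.

Let $\rho$ be a partial map from $X$ to $Q$. A *$\rho$-run* is an ordinary computation with one additional rule. In state $p$ with leftmost atom $S[\Omega]$, it *calls* the variable $(p,S)$: it prints this variable, removes the atom and enters state $\rho(p,S)$. It blocks if that state is undefined. The run is *successful* if it empties the pushdown.

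The *profile* $\theta(w)$ is the set of tuples $i=(p,S,T,\rho,q)$ such that the $\rho$-run from $(p,S[T[w]\Omega])$ is successful, ends in $q$, and calls every variable of $\operatorname{dom}\rho$. Let $F_i(w)$ be the output of this run if $i\in\theta(w)$, and $\varepsilon$ otherwise. There are finitely many profiles.

Below, $u$ denotes a sequence of atoms $T[v\square]$ with $v\in\Gamma_3^*$, and $u(w)$ is the result of replacing $\square$ by $w$.

**Lemma 4.** *Suppose that the $\rho$-run from $(p,S[u(w)\Omega])$ is successful. There is a term $t$ such that, whenever $\theta(w')=\theta(w)$, the $\rho$-run from $(p,S[u(w')\Omega])$ is successful, has the same final state, calls the same set of variables, and prints $t[w']$.*

*Proof.* We use induction on the length of the run. If $u$ is empty, take $t=(p,S)$.

Suppose that $u$ begins with $T[v\square]$ and $v\neq\varepsilon$. The first move is the same for $w$ and $w'$. It leaves a sequence of atoms of the form considered in the lemma, and these are removed by successive shorter runs. Concatenate the output of the move with the terms of these runs.

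Suppose finally that $u=T[\square]u'$. The run consists of a $\rho'$-run from $(p,S[T[w]\Omega])$ in which each call $x=(p',S')$ is replaced by the $\rho$-run from $(p',S'[u'(w)\Omega])$. Here $\rho'$ is defined exactly on the variables called, and records the final states of these subruns. Thus $i=(p,S,T,\rho',q)$ belongs to $\theta(w)=\theta(w')$, where $q$ is the final state.

Each subrun is shorter, so it has a term $t_x$ by induction. For $w'$, the $\rho'$-run calls exactly $\operatorname{dom}\rho'$, and the subruns have the same final states and the same sets of calls as before. So $t=F_i((t_x)_{x\in X})$ is suitable, with $t_x=\varepsilon$ outside $\operatorname{dom}\rho'$. ∎

Apply the lemma to $u=T[a\square]$. It shows that $\theta(aw)$ is a function $\delta(a,\theta(w))$, and that $F_i(aw)=t_{i,a,\theta(w)}[w]$ for suitable terms.

To remove the dependence on the profile, put $G_\theta(w)=x_1$ if $\theta(w)=\theta$, and $G_\theta(w)=\varepsilon$ otherwise. Omitting unused arguments, we obtain the substitutive recurrences
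$$F_i(aw)=\Big(\prod_\theta G_\theta(t_{i,a,\theta})\Big)[w],\qquad G_\theta(aw)=\Big(\prod_{\delta(a,\theta')=\theta}G_{\theta'}(x_1)\Big)[w].$$

For $x=(p,S)$, let $\rho_0(x)$ and $y_x$ be the final state and the output of the computation from $(p,S[\varepsilon])$, if it is successful. Otherwise leave $\rho_0(x)$ undefined and put $y_x=\varepsilon$. For $w\in A^*$, exactly one tuple $i=(q_0,\gamma_1,\gamma_2,\rho,q_0)$ with $\rho\subseteq\rho_0$ lies in $\theta(w)$. Hence we may take for $t_0$ the product of the terms $F_i((y_x)_x)$ over all tuples of this form.

Whether a given $\rho$-run is successful is an instance of the emptiness problem for iterated pushdown automata, which is decidable [Eng91]. We can therefore compute a representative of each reachable profile, and read the terms off finite runs. ∎

**Remark 5.** We have $\mathbb H_2\subseteq\mathbb S_3$. Let the first factor have components $g_c$, and let $\sigma_y$ be the endomorphism that the second factor associates with a word $y$. Composing endomorphisms is a substitution, so the words $\sigma_{g_c(w)}(x)$ satisfy substitutive recurrences.

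### 3.2 Factors of compositions

For a language $L$, let $p_L(\ell)$ be the number of words of length at most $\ell$ that are factors of words of $L$.

*General idea.* A short prefix of a yield is produced by few branchings of the derivation tree. Once two input positions are marked, a transduction can list exactly these branchings. The marks can then be removed.

**Lemma 6.** *For every transduction $\tau$ with parameters, there are a constant $K$ and transductions $\tau_1,\dots,\tau_K$ without parameters such that each word $\tau(x;s_1,\dots,s_j)$ is a product of at most $K$ factors of the words $\tau_i(x)$.*

*Proof.* We use the familiar fact that runs of a deterministic automaton can merge but cannot split. Let $Q$ be the state set of the left automaton of $\tau$. While reading the unmarked word $x$, maintain an enumeration of $Q$. After each letter, list the successors of the previous enumeration in order, without repetition, and then list the remaining states in a fixed order.

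A finite automaton computes these enumerations. Along any run on unmarked letters, the index of the current state never increases. Do the same for the right automaton.

For each pair of indices, define a transduction that prints at position $t$ what $\tau$ would print with the two states having these indices. Between consecutive marks, the indices of the true runs change a bounded number of times. The unmarked positions therefore split into boundedly many intervals, and on each of them $\tau$ agrees with one of our transductions. Finitely many constant transductions cover the outputs at the marks. ∎

**Lemma 7.** *For every regular system $g$, there are a constant $K$ and transductions $\tau_1,\dots,\tau_K$ without parameters such that, for all languages $L$ and all $\ell\ge2$,*
$$p_{g(L)}(\ell)\le\Big(\ell+\sum_i p_{\tau_i(L)}(K\ell)\Big)^K.$$

*Proof.* Emptiness of a yield is a regular property. We may thus delete from the right-hand sides all letters with empty yield, and ignore the inputs $x$ with $g(x)=\varepsilon$. The leaves of the tree are now the output letters, at depth $n+1$. Let $k_0$ bound the number of children of a node.

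Consider an occurrence of a factor of $g(x)$ and the lowest node containing it. The factor is a product of at most $k_0$ prefixes or suffixes of yields. By mirror symmetry, it suffices to count the prefixes of length at most $\ell$ of yields of internal nodes.

Call a node *long* if its yield has length greater than $\ell$. Start at a node of type $(t,c)$, with $z=\varepsilon$. While $|z|<\ell$ and the current node has a long child, move to its first long child and append to $z$ the yields of the earlier children. Let $(s,c')$ be the type of the last node reached.

If $|z|\ge\ell$, put $y=z\S$, where $\S$ is a new letter. Otherwise, let $y$ be $z$ followed by the yield of the last node. In both cases $|y|\le(k_0+1)\ell$. Every prefix of length at most $\ell$ of the initial yield is a prefix of $y$.

This walk can be recovered without measuring lengths:

> At each step, the walk enters the first child whose subtree contains a node of type $(s,c')$.

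Indeed, if the walk moves at all, nodes of type $(s,c')$ are long. The child entered contains one, and the earlier children are not long.

For $t\le i\le n+1$, let $W_i$ list the labels of the nodes of depth $i$ that contribute to $z$, followed by:

- the label of the node of the walk, with a bar, if $i\le s$;
- $\S$, or the labels of the descendants of the last node, according to the case, if $i>s$.

Then $W_t=\bar c$, $W_{n+1}=y$, and $W_i=\tilde\sigma_i(W_{i-1})$. The homomorphism $\tilde\sigma_i$ acts as $\sigma_i$ on $C$, fixes $\S$, and follows the walk on barred letters. It erases no letter of $W_{i-1}$.

Fix $c$, $c'$ and the case. By the description of the walk, $\tilde\sigma_i$ is determined by a regular property of $(x,t,s,i)$. So is the set of letters occurring in $W_i$.

Call $i>t$ an *event* if $|W_i|>|W_{i-1}|$ or $i=n+1$. This is a regular property, and there are at most $|y|$ events. At an event $i$, print one symbol naming the restriction of $\tilde\sigma_i\cdots\tilde\sigma_{i'+1}$ to the letters of $W_{i'}$, where $i'$ is the preceding event, or $t$ if there is none. Between events the homomorphisms are letter-to-letter on the letters present, so finitely many symbols suffice.

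We have defined finitely many transductions with two parameters. The word $y$ is determined by $c$ and by an output of one of them, and this output has length at most $(k_0+1)\ell$. Lemma 6 bounds the number of such outputs as $x$ ranges over $L$. The inequality follows. ∎

*Proof of Theorem 2.* Apply Lemma 7 to the last factor of $f$. Absorb each $\tau_i$ into the preceding factor, as in §2.3, and repeat. We obtain the inequality of Lemma 7 for $f$ itself.

For $L=\{w\}$, each $\tau_i(w)$ has $O((|w|+1)^2)$ factors. For $L=a^*$, both automata of $\tau_i$ are ultimately periodic. Hence $\tau_i(L)$ lies in a finite union of sets $uv^*u'$, and $p_{\tau_i(L)}$ is polynomially bounded. ∎

## 4 Integer-valued compositions

An infinite word over $\{+,-\}$ is *disjunctive* if every finite word occurs in it infinitely often. We prove that a comparison by large ratios between two sequences of $\mathbb H_2$ cannot produce such a word. We then reduce $\mathbb H_k$ to $\mathbb H_2$ by taking logarithms.

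### 4.1 Ranks

Consider a finite automaton with state set $Q$, $|Q|=d$, or the automaton formed by the nonzero entries of a matrix homomorphism $M$. Let $e(x)$ be the relation on $Q$ induced by the word $x$, and let $Y\cdot x$ be the image of a set $Y\subseteq Q$. Put
$$\operatorname{Im}(x)=\{Y\cdot x:Y\subseteq Q\},\qquad \operatorname{rk}(x)=|\operatorname{Im}(x)|.$$
Since $\operatorname{Im}(\alpha s\beta)\subseteq\{Y\cdot\beta:Y\in\operatorname{Im}(s)\}$, we have the following.

**Lemma 8.** *We have $\operatorname{rk}(\alpha s\beta)\le\operatorname{rk}(s)$. If equality holds, then $Y\mapsto Y\cdot\beta$ is injective on $\operatorname{Im}(s)$.*

### 4.2 Two factors

**Proposition 9.** *Let $f,f'\in\mathbb H_2(\mathbb N,\mathbb N)$ be positive, and suppose that $|\log(f(n)/f'(n))|\to\infty$. Then the sequence of signs of $\log(f(n)/f'(n))$ is not disjunctive.*

Finitely many of these logarithms may vanish; their signs are chosen arbitrarily.

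*Proof.* Taking a disjoint union of alphabets, write
$$f(n)=\lambda M_n(c_0)\mu,\qquad f'(n)=\lambda'M_n(c_0')\mu',\qquad\text{where } M_n(x)=M(\sigma^n(x)).$$

An arithmetic subsequence of a disjunctive word is disjunctive, as one sees by repeating each letter of a desired factor. We may therefore replace $\sigma$ by a suitable power $\sigma^N$, and $M$ by $M\circ\sigma^N$. By ultimate periodicity, we may then assume that, for all letters $c$ and all $n\ge1$,
$$e(\sigma^n(c))=e(c),\qquad \sigma^n(c)\text{ and }\sigma(c)\text{ contain the same letters.}\tag{1}$$

Call $c$ *recurrent* if it occurs in $\sigma(c)$. Its *component* consists of the letters $b$ such that $b$ occurs in $\sigma(c)$ and $c$ occurs in $\sigma(b)$. For any letter $c$, a letter $b$ of $\sigma(c)$ is *lower* if $c$ does not occur in $\sigma(b)$. By (1) this relation is well founded. By (1) and Lemma 8, all letters of a component have the same rank.

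*Step 1: factoring the matrices.* For recurrent $c$, define $0$–$1$ matrices with inner index set $\operatorname{Im}(c)$ by
$$A_c(p,Y)=1\iff Y\subseteq\{p\}\cdot c,\qquad B_c(Y,q)=1\iff q\in Y.$$
The matrices $A_cB_c$ and $M(c)$ have the same zero entries.

For each $n\ge1$, fix a factorisation $\sigma^n(c)=y_n(c)\,c\,z_n(c)$. Put $U_n(c)=M(y_n(c))A_c$ and $V_n(c)=B_cM(z_n(c))$. Then
$$M_n(c)\asymp U_n(c)V_n(c),\tag{2}$$
where $\asymp$ means entrywise equality up to factors bounded independently of $n$.

*Step 2: a counting rule.* Let $\xi_1(n),\dots,\xi_D(n)$ list the entries of all the matrices $M_n(c)$, $U_n(c)$ and $V_n(c)$, with $0$ replaced by $1$. The number $D$ is fixed.

A nonnegative sequence is *monomial* on a set $E$ of integers if it vanishes on $E$, or if on $E$ its logarithm differs by a bounded amount from a linear form in $\log\xi_1,\dots,\log\xi_D$. Products of monomial sequences are monomial.

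Partition the integers $n\geq1$ according to the relations $e(y_n(c))$ and $e(z_n(c))$. All later partitions will refine this finite one. On each class, the entries just listed are monomial.

Now fix a large $\ell$. A family of $\ell^{O(1)}$ sequences is *resolved* if there is a partition into $2^{O(\log^2\ell)}$ classes on each of which all its members are monomial. The bounded errors may depend on $\ell$. A union of boundedly many resolved families is resolved. From a resolved family we may also form:

- **(a)** $\ell^{O(1)}$ sums, each of $\ell^{O(1)}$ products of members;
- **(b)** the entries of $\ell^{O(1)}$ matrix products, each having $\ell^{O(1)}$ factors of bounded size whose entries are members.

Both new families are resolved. For (a), refine each class according to the order of the linear forms of the products. A sum is then within a bounded factor of a fixed summand. Since $N$ linear forms on $\mathbb R^D$ have at most $(2N+1)^D$ sign patterns, this multiplies the number of classes by $\ell^{O(1)}$. For (b), multiply adjacent factors in pairs. This takes $O(\log\ell)$ refinements of the same kind.

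*Step 3: the entries of $M_{n+j}(c)$, $0\le j\le\ell$, form a resolved family of sequences in $n$.* Assume this for the lower letters. If $c$ is not recurrent, apply (a).

Otherwise, let $P$ be the component of $c$. Write $\sigma^j(c)=u_0c_1u_1\cdots c_mu_m$, where $c_i\in P$ and the $u_i$ consist of lower letters. By (2),
$$M_{n+j}(c)\asymp L_j(c)\,N_j(c)\,R_j(c).$$
Here $L_j(c)=M_n(u_0)U_n(c_1)$ and $R_j(c)=V_n(c_m)M_n(u_m)$, and $N_j(c)$ is the product of the *junctions*
$$V_n(c_i)\,M_n(u_i)\,U_n(c_{i+1}),\qquad 1\le i<m.$$

If $\sigma(c)=v_0b_1v_1\cdots b_sv_s$ is the corresponding factorisation of $\sigma(c)$, then
$$L_{j+1}(c)=M_{n+j}(v_0)L_j(b_1),\qquad R_{j+1}(c)=R_j(b_s)M_{n+j}(v_s),$$
$$N_{j+1}(c)=N_j(b_1)\,J_{j,1}\,N_j(b_2)\cdots J_{j,s-1}\,N_j(b_s),\tag{3}$$
with $J_{j,i}=R_j(b_i)M_{n+j}(v_i)L_j(b_{i+1})$. So there are only $O(\ell)$ different junctions. By (b), the entries of the $L_j$, of the $R_j$ and of the junctions are resolved.

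It remains to treat the nonlinear recurrence (3). For a junction $J=V_n(b)M_n(u)U_n(b')$ and $Y\in\operatorname{Im}(b)$, put
$$\varphi(Y)=Y\cdot z_n(b)\,\sigma^n(u)\,y_n(b')\,b'\in\operatorname{Im}(b').$$
By (1), the map $\varphi$ is the same for all $n$ in a class. If $J(Y,Y')\ne0$, then $Y'\subseteq\varphi(Y)$. Write $J=J^0+J^1$, where $J^0$ keeps the entries with $Y'=\varphi(Y)$.

We claim that a nonzero term in the expansion of $N_j(c)$ uses at most $d$ factors $J^1$. Let $Y_1,\dots,Y_m$ be the indices of such a term. Let $\beta_i$ be the suffix of $\sigma^{n+j}(c)$ that follows the chosen occurrence of $c_i$ in the block $\sigma^n(c_i)$. Then
$$Y_i\cdot\beta_i=\varphi(Y_i)\cdot\beta_{i+1}\supseteq Y_{i+1}\cdot\beta_{i+1}.$$
The words $\sigma^{n+j}(c)$ and $c_{i+1}$ have the same rank. By Lemma 8, the inclusion is strict whenever $Y_{i+1}\ne\varphi(Y_i)$. This proves the claim.

Thus $N_j(c)=\sum_{\delta=0}^dN_j^\delta(c)$, where $N_j^\delta(c)$ collects the terms with exactly $\delta$ factors $J^1$. Each $J^0$ has at most one nonzero entry per row. On each class, an entry of $N_j^0(c)$ is therefore zero or a fixed product of entries of junctions. These entries are resolved.

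Let $\delta\ge1$, and let $\zeta_j$ be the vector of all entries of the $N_j^\delta(c)$ for $c\in P$. Relation (3) gives an *affine* recurrence
$$\zeta_0=0,\qquad\zeta_{j+1}=Z_j\zeta_j+\eta_j.$$
Its coefficients are sums of boundedly many products of entries of the $J^0$, the $J^1$ and the $N_j^{\delta'}$ with $\delta'<\delta$. By induction on $\delta$, rule (a) resolves the coefficients. Rule (b), with one constant coordinate added, then resolves the $\zeta_j$. A last use of (a) completes Step 3. The number of uses of (a) and (b) does not depend on $\ell$.

*Step 4: conclusion.* The sequences $f(n+j)$ and $f'(n+j)$, $0\le j<\ell$, are resolved. Refine once more, according to the signs of the differences of their linear forms.

Since $|\log(f/f')|$ tends to infinity, the bounded errors do not affect these signs for large $n$. All sufficiently large $n$ in one class therefore give the same word of $\ell$ consecutive signs. So only $2^{O(\log^2\ell)}$ words of length $\ell$ occur infinitely often, which is less than $2^\ell$ for large $\ell$. ∎

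### 4.3 Removing one factor

For nonnegative quantities, write $a\approx_w b$ if $a\le(|w|+2)^Kb$ and $b\le(|w|+2)^Ka$ for a constant $K$.

**Lemma 10.** *Let $g$ be an HDT0L mapping and $r$ an $\mathbb N$-rational series. There is an $\mathbb N$-rational series $R$ such that*
$$\log\big(2+r(g(w))\big)\approx_w1+R(w).$$

*Proof.* *Step 1: from counting to maximising.* View $r(x)$ as the number of accepting paths of an automaton with multiple edges. A segment of a path is *replaceable* if another path has the same label and the same endpoints. Let $E(x)$ be the greatest number of disjoint replaceable segments on an accepting path, or $0$ if there is no such path.

Clearly $E(x)\le\log(1+r(x))$. Conversely, cut an accepting path greedily, each time the current segment becomes replaceable. There are at most $E(x)$ cuts. The path is determined by its endpoints, the positions of the cuts and the last edge before each cut. Hence $r(x)\le(K(|x|+1))^{E(x)+1}$ for a constant $K$. It follows that
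$$\log(2+r(g(w)))\approx_w1+E(g(w)).$$

A second automaton can guess the segments, together with a different path on each, and mark the last transition of each segment. Then $E(x)$ is the greatest number of marked transitions on one of its accepting paths. From now on, states and ranks refer to this automaton.

Let $T_{pq}(x)$ be the greatest number of marks on a path from $p$ to $q$ labelled $x$, or $0$ if there is none. It suffices to find $\mathbb N$-rational series with
$$R_{c,p,q}(w)\approx_wT_{pq}(g_c(w)).\tag{4}$$

*Step 2: blocks.* The rank of $g_c(w)$ is a regular property of $w$, so we may treat each rank separately. We use downward induction on the rank. The case $w=\varepsilon$ is covered by constants.

Let $n=|w|\geq1$, and let $x=g_c(w)$ have rank $\rho$. After adding a letter with empty yield, we may assume that every node of depth less than $n$ has between $1$ and $k_0$ children. Call such a node *heavy* if its yield has rank $\rho$. The root is heavy, and so is every ancestor of a heavy node.

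The non-heavy children of heavy nodes cut $x$ into *blocks* $x_1,\dots,x_N$. Each block is a word $g_{c'}(w')$, where $w'$ is a suffix of $w$, and either the block has rank greater than $\rho$ or $w'=\varepsilon$. So (4) is available for the blocks.

A heavy node without a heavy child consists of at most $k_0$ blocks. The blocks between two consecutive such nodes are children of their ancestors, so there are at most $2k_0n$ of them. The same bound holds before the first such node and after the last. Put $m=2k_0(n+1)$. Then:

> Any $m$ consecutive blocks contain a factor of rank $\rho$.

*Step 3: steady crossings.* A *crossing* is a triple $(i,p',q')$ such that some path from $p$ to $q$ labelled $x$ enters $x_i$ in state $p'$ and leaves it in state $q'$. Its *weight* is $T_{p'q'}(x_i)$.

The *future* of a state at a position of $x$ is its image under the rest of $x$. Futures decrease along a path, so they change at most $d$ times. The *label* of a crossing is the future of $q'$ after $x_i$.

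A crossing is *steady* if $x_1\cdots x_{i-1}$ has a factor $s$ of rank $\rho$, and some state at the start of $s$ leads to $p'$ at the start of $x_i$ and has the label as its future. We need two facts.

**(i)** *A path from $p$ to $q$ has at most $m+d(m+1)$ crossings that are not steady.* Indeed, its crossing of $x_i$, with $i>m$, is steady unless the future changes within $x_{i-m}\cdots x_i$.

**(ii)** *If $(i,p',q')$ and $(i',p'',q'')$ have the same label, the second is steady, and $i'-i>m$, then $q'$ leads to $p''$ along $x_{i+1}\cdots x_{i'-1}$.*

To see this, note that the future is constant along the path witnessing steadiness. If that path starts before the end of $x_i$, it passes through a factor of rank $\rho$ lying between the two blocks. So we may always take the witnessing factor $s$ between the two blocks.

Consider the set of states reached at the end of $s$ from $q'$, and the set reached there from the witnessing state. Both lie in $\operatorname{Im}(s)$, and they have the same image under the rest of $x$. By Lemma 8 they are equal. This proves (ii).

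Let $\Sigma_1$ be the total weight of the steady crossings. The *kind* of a crossing consists of the type of its block and of $p',q'$; it determines the weight. Let $\Sigma_2$ be the sum of the weights of the kinds that occur, each counted once.

Fix a label and a residue of $i$ modulo $m+1$, and choose at most one steady crossing with this label in each such block. By (ii), the chosen crossings lie on a single path from $p$ to $q$. Hence $\Sigma_1\le2^dd^2(m+1)\,T_{pq}(x)$. There are $O(n)$ kinds, so $\Sigma_2=O(n)\,T_{pq}(x)$. Conversely, (i) gives
$$T_{pq}(x)\le\Sigma_1+(m+d(m+1))\,\Sigma_2.$$
Therefore $T_{pq}(x)\approx_w\Sigma_1+\Sigma_2$.

*Step 4: rationality.* In $\Sigma_1$ and $\Sigma_2$, replace each weight by its approximation $R_{c',p',q'}(w')$. Describe a node by annotating a prefix of $w$ with the child indices along its branch.

The property that the node is a block with a steady crossing from $p'$ to $q'$ is a regular property of the annotated word. Indeed, it depends only on the ranks along the branch and on the images, in a fixed finite monoid, of the block and its two contexts. By projection, the occurrence of a given kind is a regular property of $w$ with the depth marked.

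Both sums thus have the same form: a sum, over the annotations satisfying a regular condition, of rational series applied to the remaining suffix. By §2.2 they are $\mathbb N$-rational. This proves (4). ∎

Put $\exp_0(t)=t$ and $\exp_{i+1}(t)=2^{\exp_i(t)}$.

**Corollary 11.** *Let $k\ge2$ and let $(u_n)$ be a sequence of positive integers. If $n\mapsto\exp_{k-2}(u_n)$ belongs to $\mathbb H_k$, there is a positive $f\in\mathbb H_2(\mathbb N,\mathbb N)$ with $\log f(n)=\log u_n+O(n+1)$.*

*Proof.* Let $x_1,\dots,x_{k-1}$ be the intermediate words on input $n$. We construct $\mathbb N$-rational series $r_i$, for $i=k-1,\dots,1$, such that
$$1+r_i(x_i)\approx_{x_i}\exp_{i-1}(u_n).$$
The last factor serves as $r_{k-1}$.

Let $i\ge2$. The numbers $\log(2+r_i(x_i))$ and $\exp_{i-2}(u_n)$ are at least $1$, and they differ by $O(\log(|x_i|+2))=O(|x_{i-1}|+1)$. They are thus related by $\approx_{x_{i-1}}$, and Lemma 10 provides $r_{i-1}$. Finally take $f(n)=1+r_1(x_1)$. ∎

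## 5 Applications

A mapping $A^*\to\mathbb N$ is *polynomially recurrent over $\mathbb N$* if it belongs to a finite family satisfying
$$f_i(aw)=P_{i,a}(f_1(w),\dots,f_m(w)),$$
with coefficients and initial values in $\mathbb N$. The definition over $\mathbb Z$ is the same.

**Corollary 12.** *The class $\mathbb S_3(A^*,\mathbb N)$ consists, effectively, of the mappings that are polynomially recurrent over $\mathbb N$.*

*Proof.* Use Theorem 3. Count the occurrences of each letter and of each variable in the words $F_i(w)$. Concatenation adds these numbers and substitution combines them bilinearly, so they satisfy polynomial recurrences over $\mathbb N$.

Conversely, represent $f_i(w)$ by the word $x_1^{f_i(w)}$. Addition becomes concatenation and multiplication becomes substitution. ∎

Zeroness of polynomially recurrent mappings over $\mathbb Z$ is decidable [BDSW17]. After clearing denominators, equality is therefore decidable for quotients of differences of series of level 3, as stated in [Sén07, Sén23].

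Subtraction also restores the decomposition.

**Corollary 13.** *For $f:A^*\to\mathbb Z$ the following properties are equivalent:*

1. *$f$ is a difference of two mappings of $\mathbb S_3(A^*,\mathbb N)$;*
2. *$f$ is polynomially recurrent over $\mathbb Z$;*
3. *$f$ is a DT0L mapping followed by a $\mathbb Z$-rational series;*
4. *$f$ is a difference of two mappings of $\mathbb H_2(A^*,\mathbb N)$.*

*Proof.* Corollary 12 gives (1) ⇒ (2). A $\mathbb Z$-rational series is a difference of two $\mathbb N$-rational series [BR11], which gives (3) ⇒ (4). Remark 5 gives (4) ⇒ (1).

For (2) ⇒ (3) we use the method of Ben-Or and Cleve [BC92]. The elementary $3\times3$ matrices satisfy, for distinct $i,j,k$,
$$E_{ij}(y+z)=E_{ij}(y)E_{ij}(z),\qquad E_{ij}(yz)=E_{ik}(y)E_{kj}(z)E_{ik}(-y)E_{kj}(-z).$$
Each matrix $E_{ij}(\pm f_l(aw))$ is therefore a fixed product of matrices $E_{i'j'}(\pm f_{l'}(w))$ and $E_{i'j'}(\pm1)$. These products define a DT0L mapping, with one letter for each matrix. Send each letter to its matrix at $w=\varepsilon$, and read off one entry of the product. ∎

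## 6 Examples and counter-examples

### 6.1 The list of all binary words

Consider the substitutive recurrence
$$F(\varepsilon)=x,\qquad F(aw)=\big(F(0x)\cdot F(1x)\big)[w]\quad(a\in A),$$
and let $f(w)$ be $F(w)$ with $x$ erased. Then $f(w)$ is the concatenation of all binary words of length $|w|$. For instance, $f(aa)=00\,10\,01\,11$.

By Theorem 3, $f$ has level 3. It is also computed directly by the following automaton, started in state $p$ on $S[T[w]]$. Here $i\in\{0,1\}$, $a$ is any input letter, and $*$ stands for an input letter or for nothing.

| State | Leftmost letters | Action | New state |
|---|---|---|---|
| $p$ | $S\,T\,a$ | $\mathrm{pop}_3$ | $p'$ |
| $p'$ | $S\,T\,*$ | $\mathrm{push}_1(S_0S_1)$ | $p$ |
| $p$ | $S_i\,T\,*$ | $\mathrm{push}_2(TD_i)$ | $p'$ |
| $p'$ | $S_i\,T\,*$ | $\mathrm{push}_1(S)$ | $p$ |
| $p$ | $S\,T$ | $\mathrm{pop}_2$ | $p$ |
| $p$ | $S\,D_i\,*$ | print $i$; $\mathrm{pop}_2$ | $p$ |
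| $p$ | $S$ | $\mathrm{pop}_1$ | $p$ |

The word $f(a^n)$ has $2^n$ factors of length $n$. By Theorem 2, $f$ belongs to no $\mathbb H_j$. This proves point 2 of Theorem 1. ∎

### 6.2 Two integer sequences

**Proposition 14.** *There are positive sequences $u,u'$, polynomially recurrent over $\mathbb N$, such that $|\log(u_n/u'_n)|\ge16^n/2$ for all $n$ and the signs of $\log(u_n/u_n')$ form a disjunctive word.*

*Proof.* Take a deterministic machine without input, with two binary stacks that are initially empty. At each step it inspects the tops of the stacks and pushes or pops at most one digit on each. Its states are distinct nonzero integers.

The machine keeps a binary counter on the first stack. It repeatedly transfers the counter to the second stack, one digit per step, and then transfers it back while incrementing it. During the first transfer, the sign of the state records the digit just moved. The signs of the successive states therefore form a disjunctive word.

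As in [SS95], encode a stack $s_1\cdots s_h$, with the top first, by $\sum_i(2s_i+1)4^{-i}$. The code lies in $\{0\}$, $[\frac14,\frac12]$ or $[\frac34,1]$, according as the stack is empty, has top $0$, or has top $1$. Pushing $s$ acts by $t\mapsto(t+2s+1)/4$, and popping $s$ acts by $t\mapsto4t-2s-1$.

The configuration at time $n$ is now a point $z_n\in\mathbb R^3$, whose first coordinate is the state. Each choice of a state and of two of the above intervals defines a box. Enlarge every box by $1/16$ in each direction. The enlarged boxes are still at distance at least $1/8$ from one another in the maximum norm.

On each box $b$, the transition is given by an affine map $\phi_b$ whose first coordinate is constant. For a large integer $\Lambda$, the map $\Phi$ with coordinates
$$\Phi_i(z)=\max_b\big(\phi_{b,i}(z)-\Lambda\operatorname{dist}_\infty(z,b)\big)$$
agrees with $\phi_b$ on every enlarged box $b$. Each $\Phi_i$ is a maximum of minima of affine forms with coefficients in $\frac1{16}\mathbb Z$.

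Put $\kappa_n=\kappa\,16^n$, where the positive integer $\kappa$ will be chosen below. Then $\kappa_{n+1}\Phi_i(y/\kappa_n)$ is a maximum of minima of linear forms in $(\kappa_n,y)$ with integer coefficients. We now pass to exponentials. We replace:

- each linear form by the corresponding Laurent monomial in $Y_0,\dots,Y_3$;
- each maximum by a sum;
- each minimum by the reciprocal of the sum of the reciprocals.

Together with $Y_0(n+1)=Y_0(n)^{16}$, this gives subtraction-free rational recurrences. Start them at $Y_0(0)=2^\kappa$ and $Y_i(0)=2^{\kappa z_{0,i}}$ for $1\le i\le3$.

The replacements change logarithms by at most a constant $C$ that does not depend on $\kappa$. The points $\tilde z_n=(\log Y_i(n)/\kappa_n)_{1\le i\le3}$ thus satisfy
$$\tilde z_0=z_0,\qquad\|\tilde z_{n+1}-\Phi(\tilde z_n)\|_\infty\le C/\kappa_{n+1}.$$

Choose $\kappa\ge16C$. We show by induction that $\|\tilde z_n-z_n\|_\infty\le1/16$. As long as this holds, the two points lie in the same enlarged box. The next error in the state coordinate is then at most $C/\kappa_{n+1}\le1/16$. For a stack of height $h_n\le n$ whose coordinate has error $\epsilon_n$, the slope of the transition is $4^{h_n-h_{n+1}}$. Therefore
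$$4^{h_{n+1}}\epsilon_{n+1}\le4^{h_n}\epsilon_n+4^{n+1}C/\kappa_{n+1}.$$
Summing gives $\epsilon_{n+1}\le(C/\kappa)\sum_{i\ge1}4^{-i}\le1/16$, as required.

It follows that $\log Y_1(n)$ has the sign of the state at time $n$, and that its absolute value is at least $\kappa_n/2$. Write each $Y_i$ as a quotient of two positive integers and clear denominators in the recurrences. The numerators and denominators satisfy polynomial recurrences over $\mathbb N$. Take for $u$ and $u'$ those of $Y_1$. ∎

### 6.3 Proof of point 1 of Theorem 1

The case $k=1$ is the theorem of [FMS14]. Let $k\ge2$.

We first check that $f\in\mathbb S_j(A^*,\mathbb N)$ implies $2^f\in\mathbb S_{j+1}(A^*,\mathbb N)$. Simulate the automaton for $f$ inside a new outer atom, whose letter stores the simulated state. Whenever the simulated automaton would print, duplicate that atom instead. When a simulation ends, print one letter and remove its atom. This prints $2^{f(w)}$ letters.

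Fix $b\in B$, and let $u,u'$ be the sequences of Proposition 14. By Corollary 12 and the preceding paragraph, both mappings
$$w\mapsto b^{\exp_{k-2}(u_{|w|})}\qquad\text{and}\qquad w\mapsto b^{\exp_{k-2}(u'_{|w|})}$$
belong to $\mathbb S_{k+1}(A^*,B^*)$.

Suppose that both belong to $\mathbb H_k$. Restrict them to one input letter, take lengths, and apply Corollary 11. We obtain positive sequences $f,f'\in\mathbb H_2(\mathbb N,\mathbb N)$ with
$$\log\frac{f(n)}{f'(n)}=\log\frac{u_n}{u'_n}+O(n+1).$$
The left-hand side tends to infinity in absolute value, and its signs eventually agree with a disjunctive word. This contradicts Proposition 9. ∎

## 7 Perspectives

### 7.1 Related works

**The proof in [Sén23].** The faulty step is in its §3.4, where mixed recurrences are converted into purely compositional ones. Letters waiting to be evaluated are tagged there. The homomorphisms $H_i^w$ are then extended by sending every tagged letter to a sink letter, so they destroy the waiting letters. Letting $H_i^w$ fix the tagged letters does not help, because the other side of the recurrence still sends them to the sink. Theorem 1 shows that no other conversion is possible. Corollaries 12 and 13 show what survives of the corollary of [Sén23] on formal power series: its polynomial description is correct, while its two-factor description needs subtraction.

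**Tree transducers.** Engelfriet and Vogler [EV86] decompose iterated pushdown transducers into macro tree transducers, with trees as intermediate objects. Theorem 1 shows that these trees cannot be replaced by words when the factors are HDT0L mappings. Our substitutive recurrences are macro tree-to-string transducers with monadic input, and are close to the mixed recurrences of [Sén23]. Theorem 3 extends the correspondence of [EV86] at this level to automata that may push on the pushdown holding the input; this difference is pointed out in [Sén23, §6.1].

**Other hierarchies.** Composition hierarchies are separated through their output languages in [EM02, KNP23]. Bárány [Bár08] uses factor complexity in his study of lexicographic infinite words. The list of §6.1 is a variant of the Champernowne word, and such lists are basic examples of lexicographic transductions [FLR25]. The new point here is the upper bound of Theorem 2, which holds for arbitrarily many HDT0L factors.

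**Borrowed techniques.** Counting linear regions layer by layer, as in Step 2 of Proposition 9, is standard for piecewise linear networks [BMM98, Tel16]. The first step of Lemma 10 follows the analysis of ambiguity in [WS91]. The simulation of machines by piecewise affine maps comes from [KCG94, SS95]. The limits of bounded width in monotone algebraic branching programs are studied, in a nonuniform setting, in [DR26].

### 7.2 Perspectives

Two questions remain open.

1. For a one-letter output alphabet, the counter-example of §6.3 depends on $k$. Is there a single integer sequence of level 3 that lies in no $\mathbb H_j$?
2. Point 2 of Theorem 1 says that $\mathbb S_3$ is not contained in the closure of $\mathbb S_2$ under composition. Does the same hold for $\mathbb S_{k+1}$ and $\mathbb S_k$ when $k\ge3$?

## References

- [Bár08] V. Bárány. A hierarchy of automatic ω-words having a decidable MSO theory. *RAIRO Theor. Inform. Appl.* 42, 2008.
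- [BC92] M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. *SIAM J. Comput.* 21, 1992.
- [BDSW17] M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.
- [BMM98] P. Bartlett, V. Maiorov, R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. *Neural Comput.* 10, 1998.
- [BR11] J. Berstel, C. Reutenauer. *Noncommutative Rational Series with Applications.* Cambridge University Press, 2011.
- [DR26] J. Dörfler, A. Rogovskyy. A width hierarchy of monotone algebraic branching programs. arXiv:2611.06608.
- [EM02] J. Engelfriet, S. Maneth. Output string languages of compositions of deterministic macro tree transducers. *J. Comput. Syst. Sci.* 64, 2002.
- [Eng91] J. Engelfriet. Iterated stack automata and complexity classes. *Inform. Comput.* 95, 1991.
- [EV86] J. Engelfriet, H. Vogler. Pushdown machines for the macro tree transducer. *Theor. Comput. Sci.* 42, 1986.
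- [FLR25] E. Filiot, N. Lhote, P.-A. Reynier. Lexicographic transductions of finite words. arXiv:2503.01746.
- [FMS14] J. Ferté, N. Marin, G. Sénizergues. Word-mappings of level 2. *Theory Comput. Syst.* 54, 2014.
- [FS06] S. Fratani, G. Sénizergues. Iterated pushdown automata and sequences of rational numbers. *Ann. Pure Appl. Logic* 141, 2006.
- [KCG94] P. Koiran, M. Cosnard, M. Garzon. Computability with low-dimensional dynamical systems. *Theor. Comput. Sci.* 132, 1994.
- [KNP23] S. Kiefer, L. T. D. Nguyễn, C. Pradic. Refutations of pebble minimization via output languages. arXiv:2301.09234.
- [Mas74] A. N. Maslov. The hierarchy of indexed languages of an arbitrary level. *Soviet Math. Dokl.* 15, 1974.
- [Sén07] G. Sénizergues. Sequences of level 1, 2, 3, …, k, …. *CSR*, 2007.
- [Sén23] G. Sénizergues. Word-mappings of level 3. arXiv:2301.09966.
- [SS95] H. Siegelmann, E. Sontag. On the computational power of neural nets. *J. Comput. Syst. Sci.* 50, 1995.
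- [Tel16] M. Telgarsky. Benefits of depth in neural networks. *COLT*, 2016.
- [WS91] A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theor. Comput. Sci.* 88, 1991.
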